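\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\title[Ap\'ery-like approximations to Catalan's constant]
{Ap\'ery-like approximations to Catalan's constant with exponent greater than $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two explicit rational solutions of a linear difference equation
with polynomial coefficients whose quotients provide approximations $p/q$ to
Catalan's constant $G$ with $0<|G-p/q|<q^{-0.807}$. The exponent is $0.524$ for
Zudilin's Ap\'ery-like equation, and the best value reported so far for a
construction of this type is $0.6293$. The linear forms are double integrals in
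which $\pi^2$ cancels by the mechanism used in the recent determinant proof of
the irrationality of~$G$.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's approximations~\cite{Ap} to $\zeta(2)$ and $\zeta(3)$ are quotients of
two solutions of a linear difference equation with polynomial coefficients. We
call such approximations \emph{Ap\'ery-like}. Their arithmetic quality is
measured by an exponent: a sequence of reduced fractions $p_m/q_m\to\xi$
\emph{has exponent} $\kappa$ if
\[
0<|\xi-p_m/q_m|<q_m^{-\kappa}\qquad\text{for all large } m.
\]

For Catalan's constant $G=\sum_{l\ge0}(-1)^l(2l+1)^{-2}$, Zudilin
\cite[Theorem~1]{Zu} found a second-order equation of this kind. Its solutions
grow like $\bigl((1+\sqrt5)/2\bigr)^{5n}$, and he proved that their
denominators divide $2^{4n+3}D_{2n-1}^3$, where
$D_N=\operatorname{lcm}(1,\dots,N)$. Rivoal~\cite{Ri} and Krattenthaler and
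Rivoal~\cite{KR} reduced this to $2^{4n}D_{2n}^2$, which gives the exponent
$0.524$ (see Nesterenko~\cite{Ne}). Eskandari~\cite{Es} obtained $0.623$ from
linear combinations of Zudilin's forms. The largest value we know of is
$0.6293$, announced by Viola and Marcovecchio~\cite{Vi}.

The irrationality of $G$ was recently proved by OpenAI~\cite{OA}. That proof
uses determinants of growing size and does not produce Ap\'ery-like
approximations. Here we use its two integral kernels to construct such
approximations. Let $\Phi_n$ be the product of all primes $p$ with
$2\{7n/p\}<\{6n/p\}$, where $\{\,\cdot\,\}$ is the fractional part.

\begin{theorem}\label{t1}
The rational numbers $u_n$ and $v_n$ given by the finite sums~\eqref{uv} below
satisfy a common linear difference equation with coefficients in $\Z[n]$. For
every $n\ge1$,
\begin{equation}\label{incl}
\Phi_n^{-1}u_n\in\Z,\qquad \Phi_n^{-1}D_{8n}^2v_n\in\Z.
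\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{asym}
u_nG-v_n=e^{-C_0n+o(n)},\qquad
u_n=\frac{e^{C_1n}}n\bigl(\gamma\cos(n\alpha+\beta)+o(1)\bigr),
\end{equation}
where $\gamma>0$ and $\beta$ are real constants and
\[
C_0=7.1362\ldots,\qquad C_1=20.3717\ldots,\qquad \alpha=2.966\ldots.
\]
\end{theorem}

The first values are
\[
u_0=16,\quad u_1=-395009664,\qquad v_0=0,\quad v_1=-\frac{189953012336}{525},
\]
and $u_1G-v_1=0.00087\ldots$.

The set of $x\in[0,1)$ with $2\{7x\}<\{6x\}$ is
\[
[\tfrac17,\tfrac16)\cup[\tfrac27,\tfrac13)\cup[\tfrac37,\tfrac12)\cup
[\tfrac47,\tfrac58)\cup[\tfrac57,\tfrac34)\cup[\tfrac67,\tfrac78).
\]
By the prime number theorem, $\log D_{8n}\sim8n$, and the sum of $\log p$ over
the primes with $\{n/p\}\in[a,b)\subset(0,1)$ is asymptotic to
$(\psi(b)-\psi(a))n$, where $\psi=\Gamma'/\Gamma$ (see~\cite{Ha}). Gauss's
formula for $\psi$ at rational points gives
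\[
\varpi:=\lim_{n\to\infty}\frac{\log\Phi_n}n
=\log\frac{7^7}{2^{15}3^3}+\pi\Bigl(\frac12+\sqrt2-\frac2{\sqrt3}\Bigr)
=2.3144\ldots.
\]
Since $\alpha\notin\pi\Z$, the cosines in~\eqref{asym} at two consecutive
indices cannot both be close to zero. So if $n\in\{2m,2m+1\}$ is an index with
the larger value of $|u_n|$, then $|u_n|=e^{C_1n+o(n)}$ and
$|G-v_n/u_n|=e^{-(C_0+C_1)n+o(n)}$. By~\eqref{incl}, the denominator of
$v_n/u_n$ is at most $\Phi_n^{-1}D_{8n}^2|u_n|$. As
\[
\frac{C_0+C_1}{C_1+16-\varpi}=\frac{27.508\ldots}{34.057\ldots}>0.807,
\]
Theorem~\ref{t1} has the following consequence.

\begin{theorem}\label{t2}
Let $p_m/q_m$ be the fraction $v_n/u_n$ in lowest terms, where
$n\in\{2m,2m+1\}$ is chosen to maximize $|u_n|$. Then, for all large $m$,
\[
0<\Bigl|G-\frac{p_m}{q_m}\Bigr|<q_m^{-0.807}.
\]
\end{theorem}

The linear forms come from a double integral. Write $t=\cos\theta$ and
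$y=\sin\theta$, and put
\[
W(t,y)=32(1-t)^2(1+y)^4(1-2y)^2,\qquad
\omega(\theta)=\begin{cases}
5&\text{on }(-\pi/2,0),\\
-1&\text{on }(0,\pi/2),\\
-2&\text{on }(\pi/2,3\pi/2).
\end{cases}
\]

\begin{theorem}\label{t3}
For every $n\ge0$,
\begin{equation}\label{int}
u_nG-v_n=\int_{-\pi/2}^{3\pi/2}\!\int_0^1
\biggl(W(t,y)\,\frac{t^6s^7(1-s)^7}{(1-ts)^6}\biggr)^{n}
\frac{\omega(\theta)\,t}{1-ts}\,\dd s\,\dd\theta .
\end{equation}
\end{theorem}

Several ingredients are borrowed. The moments $M(i,j)$ and $Z(i,j)$ below, their
evaluation, the cancellation of $\pi^2$ by a zero of high order, and the
comparison with a $2$-adic series are from \cite[Section~2]{OA}. We prove what
we need of them and do not use the irrationality of~$G$. The polynomial in $s$
and the factor $\Phi_n$ go back to Rukhadze's work on $\log2$~\cite{Ru}; see
also~\cite{Ha}. The factor $(1-2y)^2$ in $W$ makes the integrand smaller without
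costing a power of~$2$. A different auxiliary factor with a $2$-adic saving is
used in~\cite{Es}.

\section{Linear forms in Catalan's constant}

Define $c_d$ by $(1-t^2)^{-1/2}=\sum_dc_dt^d$. Thus $c_d=2^{-d}\binom d{d/2}$ for
even $d\ge0$, and $c_d=0$ for all other $d\in\Z$. For $l\ge0$ put
$m_l=\frac12\int_0^\pi|t|\,t^l\,\dd\theta$. This is zero for odd $l$, while for
even $l$
\[
m_l=\int_0^1(1-y^2)^{l/2}\,\dd y=\frac{l!!}{(l+1)!!}.
\]
Hence
\begin{equation}\label{m}
D_{l+1}m_l\in\Z,\qquad \ord_2m_l\ge l/2,\qquad (l+3)m_{l+2}=(l+2)m_l,
\end{equation}
and $\sum_lm_ls^{l+1}=\arcsin s/\sqrt{1-s^2}$. For $i,j\ge0$ consider
\begin{align*}
M(i,j)&=\frac12\int_0^\pi\!\!\int_0^1\frac{|t|\,t^is^j}{1-ts}\,\dd s\,\dd\theta
=\sum_{k\ge0}\frac{m_{i+k}}{j+k+1},\\
Z(i,j)&=\int_0^1\!\!\int_0^1\frac{t^is^j}{1-ts}\,\dd s\,\dd t
=\sum_{k\ge0}\frac1{(i+k+1)(j+k+1)}.
\end{align*}
The integrals converge absolutely, because integration in $s$ leaves only a
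logarithmic singularity. For $d\in\Z$ let
$S_d=\sum_{l\ge\max(0,-d)}m_l/(l+d+1)$. Then
\begin{equation}\label{diag}
M(i,j)=S_{j-i}-\sum_{l=\max(0,i-j)}^{i-1}\frac{m_l}{l+j-i+1}.
\end{equation}

\begin{lemma}\label{l1}
We have
\begin{equation}\label{dec}
M(i,j)=M^0(i,j)+2Gc_{i-j}+\frac{\pi^2}8c_{j-i-1},\qquad
Z(i,j)=Z^0(i,j)+\frac{\pi^2}6\delta_{ij},
\end{equation}
where $D_N^2M^0(i,j)\in\Z[\frac12]$ and $D_N^2Z^0(i,j)\in\Z$ whenever $i,j\le N$.
\end{lemma}

\begin{proof}
Partial fractions give $Z^0(i,i)=-\sum_{k\le i}k^{-2}$ and, for $i>j$,
\[
Z^0(i,j)=Z^0(j,i)=\frac1{i-j}\sum_{j<k\le i}\frac1k.
\]
This proves the assertion on $Z$. By~\eqref{m}, the finite sum in~\eqref{diag}
lies in $D_N^{-2}\Z$. It remains to show that
\[
S_d^0:=S_d-2Gc_{-d}-\frac{\pi^2}8c_{d-1}\in D_N^{-2}\Z[\tfrac12]
\qquad\text{for }|d|\le N.
\]

For $d\ge0$, the generating series of the $m_l$ gives
$S_d=\int_0^{\pi/2}\varphi\sin^{d-1}\varphi\,\dd\varphi$. In particular,
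$S_0=2G$. For $d\ge1$, the function $\sin^{d-1}\varphi-c_{d-1}$ is a
$\Z[\frac12]$-linear combination of $\cos k\varphi$ with $k$ even and
$\sin k\varphi$ with $k$ odd, where $1\le k<d$. The integrals of these functions
against $\varphi\,\dd\varphi$ over $(0,\pi/2)$ are $((-1)^{k/2}-1)/k^2$ and
$(-1)^{(k-1)/2}/k^2$, respectively. This proves the claim for $S^0_d$.

Next, for $d\ge1$,
\[
S_{-d}=M(d,0)=-\frac12\int_0^\pi\sgn(t)\,t^d\log(1-t)\,\dd\theta,
\]
and $t^d-c_d$ is a $\Z[\frac12]$-linear combination of $\cos k\theta$ with
$1\le k\le d$. The constant $c_d$ contributes $c_dS_0=2Gc_d$. To find the
contribution of $\cos k\theta$, integrate by parts on $(0,\pi/2)$ and on
$(\pi/2,\pi)$. All boundary terms vanish, and the result is
\[
\frac1{2k}\int_0^\pi\sgn(t)\sin k\theta\cot\frac\theta2\,\dd\theta
=\frac1{2k}\int_0^\pi\sgn(t)
\Bigl(1+2\sum_{l=1}^{k-1}\cos l\theta+\cos k\theta\Bigr)\dd\theta .
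\]
This lies in $D_k^{-2}\Z$, because $\int_0^\pi\sgn(t)\,\dd\theta=0$ and
$\frac12\int_0^\pi\sgn(t)\cos l\theta\,\dd\theta=l^{-1}\sin(l\pi/2)$.
\end{proof}

By~\eqref{m}, the series for $M(i,j)$ and $S_d$ also converge in $\Q_2$. Denote
their $2$-adic sums by $M^*(i,j)$ and $S_d^*$.

\begin{lemma}\label{l2}
We have $S_0^*\in\Z_2$, $\ord_2M^*(i,j)\ge-1-\log_2(j+1)$, and
\begin{equation}\label{two}
M^0(i,j)=M^*(i,j)-S_0^*\,c_{i-j}-S_1^*\,c_{j-i-1}.
\end{equation}
\end{lemma}

\begin{proof}
Only even $l$ contribute to $S_0^*=\sum m_l/(l+1)$, so $S_0^*\in\Z_2$. The $k$th
term of $M^*(i,j)$ has order at least
\[
k/2-\log_2\bigl((j+1)(k+1)\bigr)\ge-1-\log_2(j+1).
\]

By~\eqref{m}, $(d+1)m_l-dm_{l+2}=(l+d+3)(m_l-m_{l+2})$. Divide by $l+d+3$ and sum
over $l\ge\max(0,-d-2)$. With $m_{-1}=0$, this gives
\begin{equation}\label{rec}
(d+1)S_{d+2}-dS_d=\begin{cases}
1/(d+1)&\text{if }d\ge0,\\
m_{-d-2}+m_{-d-1}&\text{if }d<0.
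\end{cases}
\end{equation}
Since $m_l\to0$ in $\Q_2$ as well, the numbers $S_d^*$ also
satisfy~\eqref{rec}. The solutions of the homogeneous equation on $\Z$ are
exactly the sequences $x_d=x_0c_{-d}+x_1c_{d-1}$, since the cases $d=0$ and
$d=-1$ force $x_2=x_{-1}=0$. Hence the rational numbers $S_d^0$
satisfy~\eqref{rec} too. As $S_0^0=S_1^0=0$, we obtain
$S_d^*-S_d^0=S_0^*c_{-d}+S_1^*c_{d-1}$. Now~\eqref{two} follows
from~\eqref{diag}, which holds in both completions.
\end{proof}

Using $y^2=1-t^2$, write
\[
W(t,y)^n=P(t)+yQ(t),\qquad
P(t)=\sum_{i=0}^{8n}P_it^i,\quad Q(t)=\sum_{i=0}^{8n-1}Q_it^i,
\]
and put
\begin{equation}\label{g}
\begin{split}
L_n(s)&=\frac1{(6n)!}\frac{\dd^{6n}}{\dd s^{6n}}\bigl(s^{7n}(1-s)^{7n}\bigr)\\
&=\sum_{l=0}^{7n}(-1)^l\binom{7n}l\binom{7n+l}{6n}s^{n+l}
=\sum_{j=n}^{8n}g_js^j.
\end{split}
\end{equation}
The integers $P_i,Q_i,g_j$ depend on $n$. Our sequences are
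\begin{equation}\label{uv}
\begin{aligned}
u_n&=16\sum_{i,j}g_jP_ic_{i-j},\\
v_n&=\sum_{i,j}g_j\bigl(6Q_iZ^0(i+1,j)-8P_iM^0(i,j)\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{l3}
For $j\le8n$ we have
\begin{equation}\label{contact}
\sum_iP_ic_{j-i-1}=Q_{j-1}.
\end{equation}
The integral in~\eqref{int} equals $u_nG-v_n$.
\end{lemma}

\begin{proof}
Let $f=\sqrt{1-t^2}=1-t^2/2-\dotsb$. The series $P/f-Q=W(t,-f)^n/f$ is divisible
by $(1-f)^{4n}$, hence by $t^{8n}$. Its coefficient of $t^{j-1}$ therefore
vanishes, which is~\eqref{contact}.

Integrating by parts $6n$ times, we get
\[
\int_0^1\frac{t^{6n}s^{7n}(1-s)^{7n}}{(1-ts)^{6n+1}}\,\dd s
=\int_0^1\frac{L_n(s)}{1-ts}\,\dd s .
\]
In the outer integral, collect the two angles with the same cosine. The factor
$\omega tW^n$ is then replaced by $t(4P-6yQ)$ on $(0,\pi/2)$ and by $-4tP$ on
$(\pi/2,\pi)$. So the integral in~\eqref{int} equals
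\[
\sum_{i,j}g_j\bigl(8P_iM(i,j)-6Q_iZ(i+1,j)\bigr).
\]
By~\eqref{dec}, this is
$u_nG-v_n+\pi^2\sum_jg_j\bigl(\sum_iP_ic_{j-i-1}-Q_{j-1}\bigr)$, and the last
term vanishes by~\eqref{contact}.
\end{proof}

This proves Theorem~\ref{t3}.

\begin{lemma}\label{l4}
The inclusions~\eqref{incl} hold for $n\ge1$.
\end{lemma}

\begin{proof}
We first show that $\Phi_n$ divides every $g_j$. Let $p\mid\Phi_n$, and suppose
that $p\nmid\binom{7n}l$. By Lucas's theorem, $\{l/p\}\le\{7n/p\}$. Then
\[
\{(7n+l)/p\}\le2\{7n/p\}<\{6n/p\},
\]
and the same theorem gives $p\mid\binom{7n+l}{6n}$.

Now fix $j$ with $n\le j\le8n$. We have
\[
2W=(2-2t)^2(2+2y)^4(1-2y)^2\in\Z[2t,2y],\qquad (2y)^2=4-(2t)^2.
\]
Hence $2^nP\in\Z[2t]$, that is, $\ord_2P_i\ge i-n$. Since $2^dc_d\in\Z$ and
$j\ge n$, every $P_ic_{i-j}$ is an integer. This proves the first inclusion.

By~\eqref{two} and~\eqref{contact},
\[
\sum_iP_iM^0(i,j)=\sum_iP_iM^*(i,j)-S_0^*\sum_iP_ic_{i-j}-M^*(0,1)\,Q_{j-1}.
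\]
All $P_i$ and $Q_i$ are divisible by $2^{5n}$, and $5n\ge1+\log_2(8n+1)$. By
Lemma~\ref{l2}, the right-hand side lies in $\Z_2$. Together with
Lemma~\ref{l1}, this gives $D_{8n}^2\sum_iP_iM^0(i,j)\in\Z$. By the same lemma,
$D_{8n}^2\sum_iQ_iZ^0(i+1,j)\in\Z$. The second inclusion follows.
\end{proof}

\begin{lemma}\label{l5}
The sequences $u_n$ and $v_n$ satisfy a common non-trivial linear difference
equation with coefficients in $\Z[n]$.
\end{lemma}

\begin{proof}
We use the following facts from~\cite{Li}. The class of $D$-finite power series
over $\Q$ in several variables contains the algebraic series. It is closed under
sums, products, diagonals, coefficientwise products and well-defined algebraic
substitutions. A series in one variable is $D$-finite exactly when its
coefficients satisfy a linear difference equation with polynomial coefficients.

By~\eqref{diag}, $M^0(i+1,j+1)=M^0(i,j)-m_i/(j+1)$, so that
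\begin{multline*}
(1-XY)\sum_{i,j}M^0(i,j)X^iY^j\\
=\sum_{d\ge1}\bigl(S_{-d}^0X^d+S_d^0Y^d\bigr)
+\frac{\arcsin X}{\sqrt{1-X^2}}\log(1-Y).
\end{multline*}
The right-hand side is $D$-finite by~\eqref{rec}. The same argument applies to
$Z^0$, since $Z^0(i+1,j+1)=Z^0(i,j)-1/((i+1)(j+1))$ and
$Z^0(d,0)=Z^0(0,d)=d^{-1}\sum_{k\le d}k^{-1}$ for $d\ge1$. The series
$\sum c_{i-j}X^iY^j$ is algebraic.

The series $\sum_{n,i}P_iz^nX^i$ and $\sum_{n,i}Q_iz^nX^i$ are rational, being
the two components of $1/(1-zW)$. The series $\sum_nL_n(Y)z^n$ is obtained from
a diagonal of a rational function, because $L_n(Y)$ is the coefficient of
$x^{6n}$ in $((Y+x)(1-Y-x))^{7n}$.

Form the coefficientwise products indicated in~\eqref{uv} and set $X=Y=1$. This
substitution is well defined, since the sums are finite for each $n$. Thus
$\sum u_nz^n$ and $\sum v_nz^n$ are $D$-finite. A common left multiple of the
two resulting difference operators annihilates both sequences.
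\end{proof}

\section{Asymptotic behaviour}

Both relations in~\eqref{asym} are governed by the quadratic equation
\begin{equation}\label{quad}
(1-t)k^2+tk-49=0,\qquad\text{that is,}\qquad t=\frac{k^2-49}{k(k-1)}.
\end{equation}
Its discriminant $t^2-196t+196$ has both zeros in $(1,\infty)$. So on
$\Omega=\mathbb C\setminus[1,\infty)$ it has two holomorphic solutions
$k_\pm(t)$, which are everywhere distinct and satisfy $k_\pm(0)=\pm7$. Put
\[
B(k)=\frac{7^7\,k\,(k-7)^6}{6^6\,(k+7)^8}.
\]
Differentiating $\log B$ and $\log t$ with respect to $k$ shows that, on either
branch,
\begin{equation}\label{dB}
t\,\frac{\dd}{\dd t}\log B(k_\pm(t))=k_\pm(t)-1.
\end{equation}

\begin{lemma}\label{l6}
The first relation in~\eqref{asym} holds with
\[
C_0=-\log\Bigl(128\,B\bigl((1+\sqrt{393})/4\bigr)\Bigr)=7.13629\ldots.
\]
\end{lemma}

\begin{proof}
Let $\Psi(\theta,s)\ge0$ be the function raised to the $n$th power
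in~\eqref{int}. Fix $t\in[-1,1)$ with $t\ne0$. In the variable $k=7s/(1-s)$, the
equation for a critical point of $t^6s^7(1-s)^7/(1-ts)^6$ on $0<s<1$
is~\eqref{quad}. Its only positive root is $k=k_+(t)$, and the critical value is
$B(k)$. Thus
\[
\ell(\theta):=\log\max_s\Psi(\theta,s)=\log W(t,y)+\log B(k),
\]
and by~\eqref{dB}
\[
\ell'(\theta)=2\cot\frac\theta2+\frac{4t}{1+y}-\frac{4t}{1-2y}-(k-1)\tan\theta .
\]

We claim that $\ell$ is concave on each interval on which it is finite. For
$|a|\le1$, the second derivative of $\log|a-\sin\theta|$ is
$(a\sin\theta-1)/(a-\sin\theta)^2\le0$, and the same holds with the cosine. So
$\log W$ is concave on these intervals. It remains to see that $(k-1)\tan\theta$
increases on them.

By~\eqref{quad}, $1<k<49$ and $t=1-(49-k)/(k(k-1))$, so $k$ increases with~$t$.
On $(0,\pi/2)$ we have $7<k<49$ and
\[
(k-1)^2\tan^2\theta=\frac{(k-1)^2}{k^2-49}\cdot(49-k)\cdot\Bigl(1+\frac1t\Bigr).
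\]
Each of the three positive factors decreases with $k$, hence increases with
$\theta$. On $(\pi/2,\pi]$ the tangent is non-positive, and both $k-1$ and
$|\tan\theta|$ decrease. The claim follows, since $(k-1)\tan\theta$ is odd about
$\theta=0$ and about $\theta=\pi$.

On $(5\pi/6,3\pi/2)$ the maximum of $\ell$ is attained at $\theta=\pi$, because
$\ell'(\pi)=0$. It equals $-C_0$. For each of the other four intervals, the
table gives one point and the rounded values there.
\[
\begin{array}{c|r|r|r|r}
\text{interval}&\theta&k&\ell(\theta)&\ell'(\theta)\\ \hline
(-90^\circ,0^\circ)&-20.4^\circ&21.461&-7.551&0.04\\
(0^\circ,30^\circ)&17.0^\circ&24.287&-7.912&0.01\\
(30^\circ,90^\circ)&48.3^\circ&11.145&-7.279&-0.01\\
(90^\circ,150^\circ)&130.0^\circ&5.661&-8.479&0.20
\end{array}
\]
A concave function lies below its tangents, and these intervals have length at
most $\pi/2$. Hence $\ell<-7.25$ on all four, and they contribute
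$O(e^{-7.25n})$ to~\eqref{int}. On $(5\pi/6,3\pi/2)$ the weight
$\omega t/(1-ts)$ is positive and $\Psi$ is continuous. So the $n$th root of the
remaining integral tends to $\max\Psi=e^{-C_0}$.
\end{proof}

\begin{lemma}\label{l7}
There is a zero-free holomorphic function $A$ on $\Omega$ such that, locally
uniformly on $\Omega\setminus\{0\}$,
\[
L_n(1/t)=n^{-1/2}A(t)\,B(k_-(t))^n\,(1+o(1)).
\]
\end{lemma}

\begin{proof}
By Rolle's theorem, the zeros $x_1,\dots,x_{8n}$ of $L_n$ lie in $[0,1]$. Hence
the functions
\begin{equation}\label{kn}
k_n(t):=1+\frac tn\frac{\dd}{\dd t}\log L_n(1/t)
=-7-\frac1n\sum_{\nu=1}^{8n}\frac{x_\nu t}{1-x_\nu t}
\end{equation}
are holomorphic and locally uniformly bounded on $\Omega$.

The polynomial $U=s^{7n}(1-s)^{7n}$ satisfies $s(1-s)U'=7n(1-2s)U$.
Differentiating this $6n+1$ times gives
\[
s(1-s)L_n''-(n-1)(1-2s)L_n'+8n(6n+1)L_n=0,
\]
or, in terms of $k_n$,
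\[
(1-t)k_n^2+tk_n-49=\frac1n\bigl(k_n+7-t(1-t)k_n'\bigr).
\]
Since $k_n(0)=-7$, Montel's theorem shows that $k_n\to k_-$ locally uniformly.
The left-hand side equals $(k_n-k_-)\bigl((1-t)(k_n+k_-)+t\bigr)$, and the second
factor tends to the zero-free function $(1-t)(k_--k_+)$. Therefore $n(k_n-k_-)$
converges locally uniformly on $\Omega$, and it vanishes at $t=0$.

By~\eqref{g} and~\eqref{kn},
\[
t^{8n}L_n(1/t)=(-1)^n\binom{14n}{6n}
\exp\Bigl(n\int_0^t(k_n(\tau)+7)\frac{\dd\tau}\tau\Bigr).
\]
On the other hand, \eqref{dB} and $k_-(t)=-7-4t+O(t^2)$ give
\[
t^8B(k_-(t))=-\frac{14^{14}}{6^68^8}
\exp\int_0^t(k_-(\tau)+7)\frac{\dd\tau}\tau .
\]
The lemma now follows from Stirling's formula.
\end{proof}

\begin{lemma}\label{l8}
The second relation in~\eqref{asym} holds.
\end{lemma}

\begin{proof}
For $t$ in the upper half-plane let $f=\sqrt{1-t^2}$ with $\Re f>0$, and put
\[
H(t)=\log\bigl(W(t,f)\,B(k_-(t))\bigr).
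\]
By~\eqref{dB},
\[
F(t):=tH'(t)=k_-(t)+7-\frac2{1-t}+\frac6{1-2f}.
\]
At $t_1=-0.9436+1.0871i$ we have
\[
f\approx1.36301+0.75259i,\qquad k_-\approx-4.24154-1.28373i,
\]
and $|F(t_1)|<3\cdot10^{-4}$, $|F'(t_1)|>3$. On the disc $|t-t_1|\le\frac12$ we
have $|1-t|>1.7$, $|f|>0.9$ and, by~\eqref{kn}, $|k_-+7|\le8$; thus $|F|<20$
there. Cauchy's estimates and Rouch\'e's theorem give a zero $t_0$ of $F$ with
$|t_0-t_1|<2\cdot10^{-4}$, and then $|H(t_0)-H(t_1)|<10^{-6}$. Evaluating
$H(t_1)$, we find
\[
C_1+i\alpha:=H(t_0)=20.3717\ldots+i\,2.966\ldots\pmod{2\pi i}.
\]

Let $\rho=|t_0|=1.439\ldots$ and $t=\rho e^{i\varphi}$. By~\eqref{uv}, $u_n/16$ is
the constant term of the Laurent series of $P(t)L_n(1/t)(1-t^{-2})^{-1/2}$ in
$|t|>1$. This series has real coefficients, so
\begin{equation}\label{circ}
u_n=\frac8\pi\Re\int_0^\pi\bigl(W(t,f)^n+W(t,-f)^n\bigr)
\frac{L_n(1/t)}{\sqrt{1-t^{-2}}}\,\dd\varphi .
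\end{equation}
We show that the main contribution comes from the first term near $t_0$.

Write $W(t,f)=32(1-t)^2w(f)^2$, where $w(f)=(1+f)^2(1-2f)=1-3f^2-2f^3$. On the
semicircle we have $|f|^2\ge\rho^2-1>1$, and hence
\begin{equation}\label{dom}
\begin{split}
|w(f)|^2-|w(-f)|^2&=8\bigl(3|f|^4\Re f-\Re(f^3)\bigr)\\
&\ge8|f|^2(3|f|^2-1)\Re f>0.
\end{split}
\end{equation}

As a function of $T=t^2$, the logarithmic derivative of $w(f)$ is
$3/((1+f)(1-2f))$. It is holomorphic off $[1,\infty)$ except for a simple pole
of residue~$1$ at $T=\frac34$, and it is $O(1/T)$ at infinity. At the point
$x>1$ on the upper side of the cut, its imaginary part is
$-3\sqrt{x-1}/(x(4x-3))$. Applying Cauchy's formula and integrating from $T=0$,
we obtain
\[
\log|w(f)|=\log\bigl|4-\tfrac{16}3t^2\bigr|
+\frac3\pi\int_1^\infty\log\Bigl|1-\frac{t^2}x\Bigr|\,
\frac{\sqrt{x-1}\,\dd x}{x(4x-3)}.
\]
For real $a$, the function
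$\log|t-a|=\frac12\log(\rho^2+a^2-2a\rho\cos\varphi)$ is concave in
$\cos\varphi$, with negative second derivative if $a\ne0$. The zeros of $L_n$ are
real. It follows that
\[
h_n(\varphi):=\frac1n\log\bigl|W(t,f)^nL_n(1/t)\bigr|
\]
is the sum of $2\log|1-t|$ and a concave function of $\cos\varphi$. By
Lemma~\ref{l7}, $h_n\to\Re H$ on $(0,\pi)$, so $\Re H$ has the same property.
Since $H'(t_0)=0$, the function $\Re H$ has a unique and non-degenerate maximum
on the semicircle, at $\varphi_0=\arg t_0$.

Fix a small closed interval $J$ centred at $\varphi_0$. For some $\eta>0$ and
all large $n$, we have $h_n<C_1-\eta<h_n(\varphi_0)$ at both ends of $J$. By
concavity, $h_n<C_1-\eta$ everywhere outside $J$. By~\eqref{dom}, the term with
$W(t,-f)^n$ in~\eqref{circ} is everywhere smaller in modulus than the term with
$W(t,f)^n$, and on $J$ it is exponentially smaller. Lemma~\ref{l7} and Laplace's
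method on $J$ now give
\[
u_n=n^{-1}\Re\bigl((K+o(1))\,e^{nH(t_0)}\bigr)
\]
with a complex constant $K\ne0$. Writing $K=\gamma e^{i\beta}$ gives the result.
\end{proof}

Lemmas~\ref{l4}, \ref{l5}, \ref{l6} and~\ref{l8} together prove
Theorem~\ref{t1}, and hence Theorem~\ref{t2}.

\section{Concluding remarks}

One would like Ap\'ery-like approximations to $G$ with exponent greater
than~$1$, since they would prove its irrationality without determinants. We do
not reach this. Our integer linear forms $\Phi_n^{-1}D_{8n}^2(u_nG-v_n)$ grow
like $e^{(16-\varpi-C_0)n}$, and $16-\varpi-C_0=6.549\ldots$.
Theorem~\ref{t2} reduces the distance from the best known exponent to~$1$ from
about $0.37$ to about $0.19$.

Two features of~\cite{Zu} are lost. First, the sequences are given by the
sums~\eqref{uv}; Lemma~\ref{l5} proves that the difference equation exists, but
we have not computed its order or its coefficients. Second, $u_n$ oscillates,
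and we cannot exclude that it is abnormally small at isolated indices. This is
the only reason for the choice between two consecutive indices in
Theorem~\ref{t2}.

\end{document}
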